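\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Th}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title{The Sharp Rate of Equilibration in the Kac Model\\ in the GTW Metric $d_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\mu$ be a centered, permutation invariant probability measure on $\RR^n$ with finite second moment, let $\mu_t$ be its Kac evolution, and let $R_\mu$ be its angular average. Tossounian proved that the Gabetta--Toscani--Wennberg distance $d_2(\mu_t,R_\mu)$ decays at rate at least $4\lambda_1/(n+3)$, where $\lambda_1=\frac{n+2}{2(n-1)}$ is the spectral gap. Under the same hypotheses we prove decay at the full rate $\lambda_1$. For uncorrelated velocities our bound is $5(2\pi)^2\kappa\, e^{-\lambda_1t}$ with $\kappa=\int |v|^{-2}\sum_iv_i^4\,d\mu$, a prefactor that is bounded in $n$ for product data with a fourth moment. We construct examples showing that the rate is optimal for every $n$, and that the prefactor is optimal up to a numerical constant. We also give an asymptotic formula for $d_2(\mu_t,R_\mu)$ that holds uniformly in $n$ and in the initial measure on Kac's sphere. It yields a cutoff, with Gaussian profile, at time $\ln n/(4\ln 2-2)$.
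\end{abstract}

\section{Introduction}

Kac's model \cite{Kac} describes $n\geq2$ particles with one-dimensional velocities $v=(v_1,\dots,v_n)$. Each pair $i<j$ collides at the times of an independent Poisson process of rate $2/(n-1)$, and a collision rotates $(v_i,v_j)$ by a uniformly distributed angle. Write $Q_{i,j}$ for the average over these rotations and $Q=\binom n2^{-1}\sum_{i<j}Q_{i,j}$. If the velocities have law $\mu$ at time $0$, their law at time $t$ is
\[
\mu_t=e^{-tL}\mu,\qquad L=n(I-Q).
\]
The energy $|v|^2$ is conserved, and $\mu_t$ converges to $R_\mu$, the average of $\mu$ over all rotations of $\RR^n$. We measure the convergence in the metric of Gabetta, Toscani and Wennberg \cite{GTW},
\[
d_2(\mu,\nu)=\sup_{\xi\neq0}\frac{|\hat\mu(\xi)-\hat\nu(\xi)|}{|\xi|^2},\qquad \hat\mu(\xi)=\int e^{-2\pi i\xi\cdot v}\mu(dv).
\]

We use the following notation.
\begin{itemize}
\item A Borel probability measure $\mu$ on $\RR^n$ is \emph{admissible} if it is invariant under permutations of the coordinates and has mean zero and finite second moment. It is \emph{even} if it is invariant under a change of sign of any one coordinate.
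\item For admissible $\mu$ we set
\[
m_p=\int|v_1|^p\,d\mu,\qquad c_\mu=(n-1)\Big|\int v_1v_2\,d\mu\Big|,\qquad \kappa=\int\frac{\sum_iv_i^4}{|v|^2}\,d\mu ,
\]
with $0/0=0$. Note that $m_2\leq\kappa\leq nm_2$.
\item $\sigma$ is the uniform probability measure on Kac's sphere $S^{n-1}(\sqrt n)$, and $\Phi$ is the standard normal distribution function.
\item $\one=(1,\dots,1)$, and $\bar x=\frac1n\sum_ix_i$ for $x\in\RR^n$. Products of vectors, such as $ug$ or $v^2$, are taken coordinatewise.
\item $C$ denotes a numerical constant, which may change from line to line.
\end{itemize}

Janvresse \cite{Janvresse} proved that the spectral gap of $L$ on $L^2(\sigma)$ is bounded below uniformly in $n$. Its value,
\[
\lambda_1=\frac{n+2}{2(n-1)}\in\Big(\frac12,2\Big],
\]
was found in \cite{CCL,Maslen}. The gap says nothing directly about singular data, and the $L^2$ norm of product data is typically exponentially large in $n$. Relative entropy scales better, but its optimal production constant is only $2/(n-1)$ \cite{Villani,Einav,GWX}.

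The metric $d_2$ applies to singular data and is intensive on product measures. By interpolating between the $L^2$ gap and bounds on the second derivatives of $\hat\mu$, Tossounian \cite[Theorem 1]{T} proved that every admissible $\mu$ satisfies\footnote{We quote the exponent given in the abstract of \cite{T} and obtained in the proof there.}
\begin{equation}\label{eq:T}
d_2(\mu_t,R_\mu)\leq 6.64\,(2\pi)^2\,e^{-\frac{4\lambda_1}{n+3}t}\Big[2m_2+c_\mu e^{-\frac{4n-6}{n-1}t}\Big].
\end{equation}
This bound needs a time of order $n$ to become small. The same paper constructs densities for which $d_2$ hardly decreases on $[0,1/2]$.

Results in other distances give more than \eqref{eq:T}. Hauray \cite{Hauray} found a coupling under which the mean square distance between two energy vectors decays exactly like $e^{-\lambda_1t}$; see also \cite{Cortez}. For even data on Kac's sphere, this and the Lipschitz bound \eqref{eq:lip} below give $d_2(\mu_t,\sigma)\leq C\sqrt{m_4}\,e^{-\lambda_1t/2}$. To our knowledge this is the best rate with an $n$-independent prefactor that can be read off from the literature, and it misses the gap by a factor of two. Pillai and Smith \cite{PS} proved mixing in total variation in time of order $\ln n$, and Jain and Mizgerd \cite{JM} proved a total variation cutoff at $3.89\ldots\ln n$ for the walk started from a coordinate vector. Caputo, Quattropani and Sau \cite{CQS}, extending \cite{CDSZ}, proved a worst-case cutoff in the $\ell^1$ Wasserstein distance for a class of exchange models that contains the Kac energies. For the limiting Kac--Boltzmann equation, Dolera, Gabetta and Regazzini \cite{DGR} reached the rate of the linearized gap, assuming a fourth moment and some decay of the Fourier transform.

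In this paper we reach the rate $\lambda_1$ in $d_2$ for every $n$. We expand the Fourier transform to second order in the energies. The first order term, which is responsible for the rate $\lambda_1/2$, averages to zero by permutation symmetry. The second order term is singular at small energies, so Hauray's identity does not control it. It is, however, bounded by a $\chi^2$ divergence between two coupled energy vectors, and we show that this divergence also decays at rate $\lambda_1$. For that we use the hidden parameter representation of exchange models, due to De Masi, Ferrari and Gabrielli \cite{DFG}, which was applied to spectral gaps in \cite{KQS} and to Kac's walk in \cite{JM}.

The results are stated in Section \ref{sec:results}. We prove the $\chi^2$ estimate in Section \ref{sec:prop} and the main theorem in Section \ref{sec:upper}. Section \ref{sec:lower} constructs the examples showing that it is sharp. Section \ref{sec:cutoff} proves the asymptotic formula and the cutoff, and Section \ref{sec:conc} contains concluding remarks.

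\section{Results}\label{sec:results}

Let $B=\cos^2\theta$ with $\theta$ uniform on $[0,2\pi]$. Following \cite{Hauray}, we realize a collision as
\begin{equation}\label{eq:collision}
(v_i,v_j)\mapsto\sqrt{v_i^2+v_j^2}\,\big(\epsilon\sqrt B,\ \epsilon'\sqrt{1-B}\big),
\end{equation}
with a fresh copy of $B$ and fresh independent fair signs $\epsilon,\epsilon'$. The energies $y=v^2$ then evolve linearly: $y(t)=M_ty$, where $M_t$ is the product of the random maps
\[
(y_i,y_j)\mapsto\big(B(y_i+y_j),\ (1-B)(y_i+y_j)\big)
\]
over the collisions in $[0,t]$. The matrix $M_t$ has nonnegative entries and its columns sum to $1$. Its law is unchanged when the particles are relabeled, and $M_t\one$ has positive coordinates almost surely. Our first result is the estimate on which the upper bounds rest.

\begin{prop}[$\chi^2$ decay]\label{prop:chi}
If $\delta\in\RR^n$ and $\bar\delta=0$, then for all $t\geq0$
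\[
\EE\sum_{i=1}^n\frac{(M_t\delta)_i^2}{(M_t\one)_i}\leq\frac{n+2}{n}\,e^{-\lambda_1t}\,|\delta|^2 .
\]
\end{prop}

The main theorem has the same hypotheses as \eqref{eq:T}.

\begin{Th}\label{Th:main}
Let $n\geq2$ and let $\mu$ be admissible. For all $t\geq0$,
\begin{equation}\label{eq:main}
d_2(\mu_t,R_\mu)\leq(2\pi)^2\left[\int v_1^2\min\Big\{1,\frac{nv_1^2}{|v|^2}e^{-\lambda_1t}\Big\}\,d\mu+4m_2e^{-\lambda_1t}+c_\mu e^{-2t}\right].
\end{equation}
In particular,
\begin{equation}\label{eq:main2}
d_2(\mu_t,R_\mu)\leq(2\pi)^2\,(\kappa+4m_2+c_\mu)\,e^{-\lambda_1t}.
\end{equation}
\end{Th}

\begin{rem}
If $c_\mu=0$, then \eqref{eq:main} is smaller than \eqref{eq:T} for all $n$ and $t$, because $\min\{1,ne^{-\lambda_1t}\}\leq(ne^{-\lambda_1t})^{4/(n+3)}\leq3e^{-4\lambda_1t/(n+3)}$. In general $c_\mu\leq nm_2$, so the last term matters only for $t$ up to order $\ln n$.
\end{rem}

\begin{rem}
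On Kac's sphere $m_2=1$ and $\kappa=m_4$. There \eqref{eq:main} gives, for every $p\in(0,1]$,
\[
d_2(\mu_t,\sigma)\leq(2\pi)^2\,(m_{2+2p}+4+c_\mu)\,e^{-p\lambda_1t}.
\]
For a nondegenerate product measure, $c_\mu=0$ and $\kappa\leq12m_4/m_2$. Indeed, with $T=v_2^2+\dots+v_n^2$, Chebyshev's inequality gives
\[
\kappa=n\,\EE\frac{v_1^4}{v_1^2+T}\leq\frac{2nm_4}{(n-1)m_2}+nm_2\,\PP\Big(T<\frac{(n-1)m_2}2\Big)\leq\frac{6n}{n-1}\,\frac{m_4}{m_2}.
\]
In both cases no smoothness of $\mu$ is needed.
\end{rem}

The next theorem shows that the rate in \eqref{eq:main2} cannot be improved, and that $\kappa$ cannot be replaced by a quantity of smaller order.

\begin{Th}\label{Th:lower}
Let $n\geq2$.
\begin{enumerate}
\item[(a)] Let $f$ be the average of the centered Gaussian densities on $\RR$ with variances $1/2$ and $3/2$, and let $\mu=f^{\otimes n}$. Then $d_2(\mu_t,R_\mu)\geq\frac17e^{-\lambda_1t}$ for all $t\geq0$.
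\item[(b)] For each integer $1\leq q\leq n/2$ there is an even admissible $\mu$ with $m_2=1$ and $\kappa=3n/(q+2)$ such that
\[
\liminf_{t\to\infty}e^{\lambda_1t}\,d_2(\mu_t,R_\mu)\geq\frac{\kappa}{34}.
\]
\end{enumerate}
\end{Th}

When the energy is concentrated on few particles, $\kappa$ is large and there is a delay before the exponential decay begins. We can describe this delay for each initial measure. Put
\[
\alpha=4\ln2-2\approx0.773,\qquad\beta=\frac{2\pi^2}{3}-6+\frac{\alpha^2}{2}\approx0.878 .
\]

\begin{Th}\label{Th:profile}
There is a numerical constant $C$ such that, for all $n\geq2$, all admissible $\mu$ supported on $S^{n-1}(\sqrt n)$ and all $t\geq2$,
\[
\left|\,d_2(\mu_t,\sigma)-2\pi^2\int v_1^2\,\Phi\Big(\frac{\ln v_1^2-\alpha t}{\sqrt{\beta t}}\Big)\,d\mu\,\right|\leq C\,\frac{\ln t}{\sqrt t}+(2\pi)^2c_\mu e^{-2t}.
\]
\end{Th}

\begin{cor}\label{cor:cutoff}
Let $D_n(t)$ be the supremum of $d_2(\mu_t,R_\mu)$ over all admissible $\mu$ on $\RR^n$ with $m_2\leq1$. For every $x\in\RR$,
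\[
\lim_{n\to\infty}D_n\left(\frac{\ln n}{\alpha}+x\sqrt{\frac{\beta\ln n}{\alpha^3}}\,\right)=2\pi^2\,\Phi(-x).
\]
The same limit is attained by the uniform measure on the $2n$ points $\pm\sqrt n\,e_i$.
\end{cor}

The cutoff time $\ln n/\alpha\approx1.294\ln n$ and the window agree with those found in \cite{CQS} for the Wasserstein distance between energy vectors, and our proof uses the fragment decomposition of \cite{CDSZ,CQS}. The new points are the exact profile in the weaker metric $d_2$ and a formula valid for each initial measure.

\section{Proof of Proposition \ref{prop:chi}}\label{sec:prop}

The \emph{hidden process} $u(t)\in\RR^n$ has the same collision rates as the Kac process, but a collision of $i$ and $j$ replaces both $u_i$ and $u_j$ by $Bu_i+(1-B)u_j$. Let $\cA$ be its generator and let $p_k(u)=\sum_i(u_i-\bar u)^k$. The first identity below is known \cite{KQS,CQS}. The other two will be needed only in Section \ref{sec:lower}.

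\begin{lem}[Action on polynomials]\label{lem:poly}
With $\lambda'=\frac{3(n+4)}{4(n-1)}$,
\[
\cA p_2=-\lambda_1p_2,\qquad \cA p_3=-\lambda'p_3,\qquad \cA(\bar up_2)=-\lambda_1\bar up_2+\frac{p_3}{n-1}.
\]
\end{lem}

\begin{proof}
The dynamics commutes with adding a multiple of $\one$, so it suffices to check the identities at points with $\bar u=0$. Let $P_k=\sum_iu_i^k$. For a pair $i<j$ put $x=(u_i+u_j)/2$ and $h=(u_i-u_j)/2$. The new common value is $x+h\cos2\theta$. The first three moments of $\cos2\theta$ are $0,\frac12,0$, so at $P_1=0$ the expected increments of
\[
P_1^2,\quad P_2,\quad P_1^3,\quad P_1P_2,\quad P_3\qquad\text{are}\qquad 2h^2,\quad -h^2,\quad 0,\quad 4xh^2,\quad -3xh^2 .
\]
Also $\sum_{i<j}h^2=np_2/4$ and $\sum_{i<j}xh^2=np_3/8$. Multiply by the rate $2/(n-1)$ and substitute in
\[
p_2=P_2-\frac{P_1^2}{n},\qquad p_3=P_3-\frac{3P_1P_2}{n}+\frac{2P_1^3}{n^2},\qquad \bar up_2=\frac{P_1P_2}{n}-\frac{P_1^3}{n^2}.\qedhere
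\]
\end{proof}

From now on $g$ denotes a random vector distributed as $v^2$ under $\sigma$, independent of the collisions. It satisfies $\bar g=1$, $\EE g_1^2=\frac{3n}{n+2}$ and $\EE g_1g_2=\frac{n}{n+2}$. The next lemma is the representation of \cite{DFG}; we include its short proof.

\begin{lem}[Hidden representation]\label{lem:hidden}
Fix $u\in\RR^n$. Put $g(t)=M_tg$ and define $u(t)$ by $M_t(ug)=u(t)g(t)$. Then $g(t)$ has the law of $g$, the vector $u(t)$ has the law of the hidden process started at $u$, and the two are independent.
\end{lem}

\begin{proof}
Condition on the collision times and pairs, and argue by induction on the number of collisions. Suppose that the current $g$ has its equilibrium law and is independent of the current $u$. A collision of $i$ and $j$ with fraction $B$ gives
\[
(g_i',g_j')=(g_i+g_j)(B,1-B),\qquad u_i'=u_j'=B'u_i+(1-B')u_j,\qquad B'=\frac{g_i}{g_i+g_j}.
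\]
Under $\sigma$, the pair $(v_i,v_j)$ is uniform on a circle given the other coordinates. Hence $B'$ has the law of $B$ and is independent of $g_i+g_j$ and $(g_l)_{l\neq i,j}$. The vector $g'$ is a function of these last variables and of $B$, while $u'$ is a function of $u$ and $B'$. So $g'$ has the equilibrium law and is independent of $u'$, which has made one step of the hidden process.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:chi}]
For $x\in\RR^n$ let $\langle x\rangle_g=\frac1n\sum_ig_ix_i$. The second moments of $g$ give, for deterministic $x$,
\begin{equation}\label{eq:gmom}
\EE\big[g_i(x_i-\langle x\rangle_g)\big]=\frac n{n+2}(x_i-\bar x),\qquad
\EE\sum_ig_i(x_i-\langle x\rangle_g)^2=\frac n{n+2}\,p_2(x).
\end{equation}
The second identity follows from the first on multiplying by $x_i$ and summing.

Let $z=g(\delta-\langle\delta\rangle_g\one)$, so that $\EE z=\frac n{n+2}\delta$, and apply Lemma \ref{lem:hidden} with $u=\delta$. Since $M_t$ preserves sums, $\langle\delta\rangle_g=\langle u(t)\rangle_{g(t)}$. Therefore $M_tz=g(t)\big(u(t)-\langle u(t)\rangle_{g(t)}\one\big)$. By independence, \eqref{eq:gmom} and Lemma \ref{lem:poly},
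\[
\EE\sum_i\frac{(M_tz)_i^2}{(M_tg)_i}=\frac n{n+2}\,\EE\,p_2(u(t))=\frac n{n+2}\,e^{-\lambda_1t}|\delta|^2 .
\]
Now fix $M_t$ and average over $g$ only. Since $\EE g=\one$, the Cauchy--Schwarz inequality gives
\[
\Big(\frac n{n+2}\Big)^2(M_t\delta)_i^2=\big(\EE_g(M_tz)_i\big)^2\leq(M_t\one)_i\;\EE_g\frac{(M_tz)_i^2}{(M_tg)_i}.
\]
Divide by $(M_t\one)_i$, sum over $i$ and average over $M_t$.
\end{proof}

\section{Proof of Theorem \ref{Th:main}}\label{sec:upper}

To remove the factors $2\pi$ we write $\varphi_\mu(\xi)=\int e^{i\xi\cdot v}d\mu$ and
\[
d(\mu,\nu)=\sup_{\xi\neq0}\frac{|\varphi_\mu(\xi)-\varphi_\nu(\xi)|}{|\xi|^2}=\frac{d_2(\mu,\nu)}{(2\pi)^2}.
\]
Let $\mu^e$ be the average of $\mu$ over all changes of sign, and let $\mu^e_t$ be its evolution. Then $R_{\mu^e}=R_\mu$ and $\mu_t^e$ is even. If $v$ has law $\mu$ and $y=v^2$, it follows that
\begin{equation}\label{eq:rep}
\varphi_{\mu^e_t}(\xi)=\EE\,k(M_ty),\qquad\text{where}\quad k(y)=k_\xi(y)=\prod_{i=1}^n\cos(\xi_i\sqrt{y_i}).
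\end{equation}
We first estimate $d(\mu_t^e,R_\mu)$ and then $d(\mu_t,\mu_t^e)$. The function $k$ is entire, and the following bounds are quadratic in $\xi$ at all frequencies.

\begin{lem}[Expansion in the energies]\label{lem:taylor}
For $y,w\in[0,\infty)^n$,
\begin{equation}\label{eq:lip}
|k(y)-k(w)|\leq\frac12\sum_i\xi_i^2\,|y_i-w_i| .
\end{equation}
If all $w_i$ are positive, then
\begin{equation}\label{eq:second}
|k(y)-k(w)-\nabla k(w)\cdot(y-w)|\leq\frac12\sum_i\xi_i^2\,\frac{(y_i-w_i)^2}{w_i}.
\end{equation}
\end{lem}

\begin{proof}
Since $|\sin x|\leq|x|$, we have $|\partial_ik|\leq\xi_i^2/2$, which gives \eqref{eq:lip}. Next let $\delta=y-w$ and $z=w+r\delta$ for $0\leq r<1$. With independent fair signs $\epsilon_i$ we have $k(z)=\EE\cos X$, where $X=\sum_i\epsilon_i\xi_i\sqrt{z_i}$. Hence
\[
\frac{d^2}{dr^2}k(z)=-\EE\Big[\cos X\,\Big(\sum_i\frac{\epsilon_i\xi_i\delta_i}{2\sqrt{z_i}}\Big)^2\Big]+\sum_i\frac{\xi_i\delta_i^2}{4z_i^{3/2}}\,\EE[\epsilon_i\sin X].
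\]
By orthogonality of the signs, the first term is at most $\sum_i\xi_i^2\delta_i^2/(4z_i)$ in absolute value. The second obeys the same bound, because
\[
|\EE[\epsilon_i\sin X]|=\Big|\sin(\xi_i\sqrt{z_i})\prod_{j\neq i}\cos(\xi_j\sqrt{z_j})\Big|\leq|\xi_i|\sqrt{z_i}.
\]
By Taylor's formula, the left side of \eqref{eq:second} is at most $\frac12\int_0^1(1-r)\sum_i\xi_i^2\delta_i^2z_i^{-1}\,dr$. Finally, $z_i\geq(1-r)w_i$.
\end{proof}

We will repeatedly use the following symmetry. If a random vector $z$ is exchangeable and independent of $M_t$, then the law of $\big((M_tz)_i,(M_t\one)_i,\bar z\big)$ does not depend on $i$. This lets us replace each weight $\xi_i^2$ by $|\xi|^2/n$ inside an expectation.

\begin{lem}[The even part]\label{lem:even}
For admissible $\mu$ and $t\geq0$,
\[
d(\mu^e_t,R_\mu)\leq\int v_1^2\min\Big\{1,\frac{nv_1^2}{|v|^2}e^{-\lambda_1t}\Big\}\,d\mu+m_2e^{-\lambda_1t}.
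\]
\end{lem}

\begin{proof}
Write $M=M_t$. Let $z\in[0,\infty)^n$ be integrable, exchangeable and independent of $M$. On the event $\bar z>0$, apply \eqref{eq:second} at the points $Mz$ and $\bar zM\one$; on $\bar z=0$ these points coincide. The linear term is
\[
\nabla k(\bar zM\one)\cdot M(z-\bar z\one).
\]
It has mean zero, since $\nabla k$ is bounded and $\EE[z\mid\bar z,M]=\bar z\one$. By the symmetry above and Proposition \ref{prop:chi},
\begin{equation}\label{eq:compare}
\big|\EE k(Mz)-\EE k(\bar zM\one)\big|\leq|\xi|^2\,\frac{n+2}{2n}\,e^{-\lambda_1t}\;\EE\frac{|z-\bar z\one|^2}{n\bar z}.
\end{equation}

Let $y=v^2$ with $v$ of law $\mu$. We apply \eqref{eq:compare} to two vectors $z$, both with $\bar z=\bar y$.

First take $z=\bar yg$, with $g$ independent of $y$. Then $\EE k(Mz)=\varphi_{R_\mu}(\xi)$, because $R_\mu$ is stationary. Since $\frac1n\EE|g-\one|^2=\frac{2(n-1)}{n+2}$, we get
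\begin{equation}\label{eq:e1}
\big|\varphi_{R_\mu}(\xi)-\EE k(\bar yM\one)\big|\leq|\xi|^2m_2e^{-\lambda_1t}.
\end{equation}

Next split $y=b+s$, where $b_i=y_i$ if $y_i>e^{\lambda_1t}\bar y$ and $b_i=0$ otherwise, and take $z=s+\bar b\one$. Then $|z-\bar z\one|\leq|s|$. As $\frac{n+2}{2n}\leq1$,
\begin{equation}\label{eq:e2}
\big|\EE k(Mz)-\EE k(\bar yM\one)\big|\leq|\xi|^2e^{-\lambda_1t}\,\EE\frac{s_1^2}{\bar y}.
\end{equation}
Moreover $y-z=b-\bar b\one$, so \eqref{eq:lip} gives
\begin{equation}\label{eq:e3}
\big|\EE k(My)-\EE k(Mz)\big|\leq\frac12\sum_i\xi_i^2\,\EE\big(Mb+\bar bM\one\big)_i=|\xi|^2\,\EE b_1 .
\end{equation}
Add \eqref{eq:e1}--\eqref{eq:e3}, and use \eqref{eq:rep} and the identity $b_1+e^{-\lambda_1t}s_1^2/\bar y=y_1\min\{1,e^{-\lambda_1t}y_1/\bar y\}$.
\end{proof}

The Kac process is $v(t)=O_tv$, where $O_t$ is a product of independent random rotations. The transpose of $O_t$ has the same law as $O_t$. Hence
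\begin{equation}\label{eq:dual}
\varphi_{\mu_t}(\xi)=\EE\,\varphi_\mu(\xi(t)),
\end{equation}
where $\xi(t)$ is a Kac process started at $\xi$. In particular $d(\mu_t,R_\mu)$ is nonincreasing in $t$.

\begin{lem}[The signs]\label{lem:signs}
For admissible $\mu$ and $t\geq0$,
\[
d(\mu_t,\mu^e_t)\leq3m_2e^{-\lambda_1t}+c_\mu e^{-2t}.
\]
\end{lem}

\begin{proof}
Let $|\xi|$ be arbitrary and nonzero, construct $\xi(t)$ using \eqref{eq:collision}, and let $v$ have law $\mu$ and be independent of it. Let $U$ be the set of indices that have not collided by time $t$. Given $U$ and $\xi(t)^2$, the coordinates outside $U$ have independent fair signs, and those in $U$ keep their initial values. Put
\[
A=\sum_{j\in U}\xi_jv_j,\qquad G_0=\prod_{j\in U}\cos(\xi_jv_j),\qquad G=\prod_{j\notin U}\cos(\xi_j(t)v_j).
\]
By \eqref{eq:dual}, $\varphi_{\mu_t}(\xi)=\EE[e^{iA}G]$ and $\varphi_{\mu^e_t}(\xi)=\EE[G_0G]$. Since $\mu$ has mean zero, $\EE A=0$, and so
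\begin{equation}\label{eq:three}
\varphi_{\mu_t}(\xi)-\varphi_{\mu^e_t}(\xi)=\EE\big[(e^{iA}-1-iA)G\big]+\EE\big[(1-G_0)G\big]+i\,\EE\big[A(G-1)\big].
\end{equation}
A given index lies in $U$ with probability $e^{-2t}$. Two given indices both do with probability $e^{-at}$, where $a=\frac{4n-6}{n-1}\geq2$. Thus
\[
\EE A^2\leq\rho\,|\xi|^2,\qquad\rho=m_2e^{-2t}+c_\mu e^{-at}.
\]
The first two terms of \eqref{eq:three} are together at most
\[
\tfrac12\EE A^2+\tfrac12\EE\sum_{j\in U}\xi_j^2v_j^2\leq\big(m_2+\tfrac12c_\mu\big)e^{-2t}|\xi|^2 .
\]
For the third, let $Y=\sum_j\xi_j(t)^2v_j^2$. Then $0\leq1-G\leq\min\{2,Y/2\}\leq\sqrt Y$ and $\EE[Y\mid U]=m_2|\xi|^2$. Since $A=0$ when $U$ is empty, the Cauchy--Schwarz inequality bounds the third term by $|\xi|^2H$, where $H=\big(\rho\,m_2\,\PP(U\neq\emptyset)\big)^{1/2}$.

If $n\geq4$, then $a\geq3$ and $\lambda_1\leq1$, and
\[
H\leq\tfrac12\big(\rho e^t+m_2e^{-t}\big)\leq m_2e^{-\lambda_1t}+\tfrac12c_\mu e^{-2t}.
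\]
If $n\leq3$, then $\PP(U\neq\emptyset)\leq3e^{-2t}$, and
\[
H\leq\tfrac12\big(\rho+3m_2e^{-2t}\big)\leq\big(2m_2+\tfrac12c_\mu\big)e^{-2t}.
\]
Since $\lambda_1\leq2$, the lemma follows in both cases.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:main}]
Adding Lemmas \ref{lem:even} and \ref{lem:signs} gives \eqref{eq:main}. For \eqref{eq:main2}, use $\int nv_1^4|v|^{-2}d\mu=\kappa$ and $\lambda_1\leq2$.
\end{proof}

\section{Construction of the examples}\label{sec:lower}

The measures in Theorem \ref{Th:lower} are mixtures of Gaussians. Let $u\in[0,\infty)^n$ be a bounded exchangeable random vector with $V=\frac1n\EE\,p_2(u)>0$. Let $Z$ be an independent standard Gaussian vector, and let $\mu$ be the law of $(\sqrt{u_i}\,Z_i)_{i\leq n}$. This measure is even and admissible, and $\varphi_\mu(\xi)=\EE\exp(-\frac12u\cdot\xi^2)$.

By \eqref{eq:dual}, the evolution replaces $\xi^2$ by $M_t\xi^2$ in this formula, or equivalently $u$ by $M_t^{\mathsf T}u$. Reversing the order of the collisions shows that $M_t^{\mathsf T}u$ has the law of the hidden process $u(t)$ started at $u$. Therefore
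\begin{equation}\label{eq:mixture}
\varphi_{\mu_t}(\xi)=\EE\exp\big(-\tfrac12u(t)\cdot\xi^2\big).
\end{equation}
Define
\[
\ell(t)=\frac{\EE\sum_{i<j}(u_i(t)-u_j(t))^2\max\{u_i(t),u_j(t)\}}{\EE\sum_{i<j}(u_i(t)-u_j(t))^2}.
\]
By Lemma \ref{lem:poly}, the denominator equals $n\,\EE\,p_2(u(t))=n^2Ve^{-\lambda_1t}$.

\begin{lem}[Lower bound for Gaussian mixtures]\label{lem:mix}
If $\ell(r)\leq\ell_*$ for all $r\geq t$, then
\[
d(\mu_t,R_\mu)\geq\frac{V}{8e\,\ell_*}\,e^{-\lambda_1t}.
\]
\end{lem}

\begin{proof}
Let $a=1/\ell_*$, $\psi(x)=e^{-ax}$ and $\xi=\sqrt{2a}\,e_1$. By \eqref{eq:mixture} and exchangeability,
\[
\Theta(r):=\varphi_{\mu_r}(\xi)=\frac1n\,\EE\sum_i\psi(u_i(r)).
\]
For $x,x'\geq0$, we have $\psi''\geq a^2e^{-a\max\{x,x'\}}$ between $x$ and $x'$. Since $\EE B=\frac12$ and $\EE B(1-B)=\frac18$, it follows that
\[
\psi(x)+\psi(x')-2\,\EE\,\psi\big(Bx+(1-B)x'\big)\geq\frac{a^2}8(x-x')^2e^{-a\max\{x,x'\}}.
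\]
Sum over the pairs, and apply Jensen's inequality with the weights $(u_i(r)-u_j(r))^2$. For $r\geq t$ this gives
\[
-\Theta'(r)\geq\frac2{n(n-1)}\cdot\frac{a^2}8\cdot n^2Ve^{-\lambda_1r}\,e^{-a\ell(r)}\geq\frac{a^2nV}{4e(n-1)}\,e^{-\lambda_1r}.
\]
By Theorem \ref{Th:main}, $\Theta(r)\to\varphi_{R_\mu}(\xi)$ as $r\to\infty$. Integrating over $[t,\infty)$, we obtain
\[
\varphi_{\mu_t}(\xi)-\varphi_{R_\mu}(\xi)\geq\frac{a^2nV}{2e(n+2)}\,e^{-\lambda_1t}\geq\frac{a^2V}{4e}\,e^{-\lambda_1t}.
\]
Divide by $|\xi|^2=2a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:lower}]
(a) Take the $u_i$ independent and uniform on $\{1/2,3/2\}$, so that $\mu=f^{\otimes n}$ and $V=\frac{n-1}{4n}\geq\frac18$. The hidden process stays in $[1/2,3/2]^n$, so we may take $\ell_*=3/2$. The claim follows from $(2\pi)^2/(96e)>1/7$.

(b) Let $u$ equal $n/q$ on a uniformly chosen set of $q$ indices, and $0$ elsewhere. Then $m_2=\bar u=1$ and $V=\frac nq-1\geq\frac n{2q}$. A standard Gaussian vector in $\RR^q$ satisfies $\EE\big[|Z|^{-2}\sum_iZ_i^4\big]=3q/(q+2)$. Hence $\kappa=3n/(q+2)\leq6V$.

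To estimate $\ell(t)$, bound the maximum by the sum and use
\[
\sum_{i<j}(u_i-u_j)^2(u_i+u_j)=n\,(2\bar up_2+p_3).
\]
By Lemma \ref{lem:poly}, $\bar up_2+\frac4{n+8}p_3$ is an eigenfunction of $\cA$ with eigenvalue $-\lambda_1$. Also $e^{\lambda_1t}\,\EE\,p_3(u(t))\to0$, because $\lambda'-\lambda_1=\frac{n+8}{4(n-1)}>0$. At time $0$ the values of $p_2$ and $p_3$ are deterministic, and $p_3\leq np_2$. Thus
\[
\limsup_{t\to\infty}\ell(t)\leq2\Big(1+\frac{4}{n+8}\,\frac{p_3(u)}{p_2(u)}\Big)<10 .
\]
For large $t$, Lemma \ref{lem:mix} gives $d_2(\mu_t,R_\mu)\geq\frac{(2\pi)^2}{480e}\,\kappa\,e^{-\lambda_1t}$, and $(2\pi)^2/(480e)>1/34$.
\end{proof}

\section{Proof of Theorem \ref{Th:profile}}\label{sec:cutoff}

Let $\mu$ be admissible and supported on Kac's sphere. Let $y=v^2$ with $v$ of law $\mu$, and let $\Psi(t)$ denote the integral in Theorem \ref{Th:profile}. By Lemma \ref{lem:signs}, it is enough to prove that
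\begin{equation}\label{eq:goal}
\Big|d(\mu^e_t,\sigma)-\tfrac12\Psi(t)\Big|\leq C\,\frac{\ln t}{\sqrt t}\qquad(t\geq2).
\end{equation}

We decompose the energy into fragments, as in \cite{CDSZ,CQS}. Fix $y$ and the collisions in $[0,t]$. A \emph{path} $\gamma$ starts at some index $j$. Whenever its current index takes part in a collision, it continues at either of the two colliding indices. Its weight $W_\gamma$ is $y_j$ times the product of the corresponding fractions $B$ or $1-B$. Expanding the matrix product shows that $(M_ty)_i$ is the total weight of the paths ending at $i$. For $K\geq1$, write
\[
M_ty=b+s,
\]
where $b$ collects the paths with $W_\gamma>K$ and $s$ collects the others. The coordinates $(b_i,s_i)$ are exchangeable and $\bar b+\bar s=1$. Set $F(t,K)=\EE\bar b$.

\begin{lem}[Fragments]\label{lem:frag}
For $t\geq2$, $t/2\leq t'\leq t$ and $K\geq1$,
\begin{equation}\label{eq:BE}
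|F(t',K)-\Psi(t)|\leq C\,\frac{1+\ln K+t-t'}{\sqrt t}.
\end{equation}
For $K=1$, the vector $s$ at any time $t\geq 0$ satisfies $\frac1n\EE|s|^2\leq1+4t$.
\end{lem}

\begin{proof}
Given $y$ and the collisions, choose a path $\Gamma$ with probability $W_\gamma/n$. It can be generated forward in time: start at $j$ with probability $y_j/n$, and choose between the two exits of each collision with probabilities $B$ and $1-B$. The current index collides at rate $2$. Each time, the weight is multiplied by an independent factor $\hat B$, whose law is the size-biased law of $B$, namely $\mathrm{Beta}(\frac32,\frac12)$. Let $S_t$ be the compound Poisson process with rate $2$ and jumps $-\ln\hat B$. Then
\[
F(t,K)=\PP(W_\Gamma>K)=\int v_1^2\;\PP\big(S_t<\ln v_1^2-\ln K\big)\,d\mu .
\]
The variable $-\ln\hat B$ has mean $2\ln2-1$, variance $\pi^2/3-3$, and finite moments of all orders. So $S_t$ has mean $\alpha t$ and variance $\beta t$. For $t'\geq1$, write $S_{t'}$ as a sum of $\lceil t'\rceil$ independent, identically distributed increments. The Berry--Esseen theorem gives
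\[
\sup_x\Big|\PP(S_{t'}<x)-\Phi\Big(\frac{x-\alpha t'}{\sqrt{\beta t'}}\Big)\Big|\leq\frac C{\sqrt{t'}}.
\]
Since $\Phi'(x)$ and $x\Phi'(x)$ are bounded and $m_2=1$, this proves \eqref{eq:BE}.

Now take $K=1$. Then $|s|^2$ is the sum of $W_\gamma W_{\gamma'}$ over the pairs of paths that have weights at most $1$ and a common endpoint. The pairs with $\gamma=\gamma'$ contribute at most $\sum_\gamma W_\gamma=n$. Let $\Gamma'$ be a conditionally independent copy of $\Gamma$. The other pairs contribute, in expectation, at most $n^2$ times the probability that $\Gamma\neq\Gamma'$ and that their endpoints agree. On this event, at some time the two paths are at distinct indices and these two indices collide. Such collisions occur at rate at most $2/(n-1)$. Hence $\EE|s|^2\leq n+2tn^2/(n-1)\leq n(1+4t)$.
\end{proof}

\begin{proof}[Proof of the lower bound in \eqref{eq:goal}]
Write $y_1(t)=(M_ty)_1$. If $b_1>0$, then $y_1(t)>K$. Hence $\EE[y_1(t);\,y_1(t)\leq K]\leq1-F(t,K)$. By Markov's inequality, $\PP(y_1(t)>K)\leq1/K$. For $r>0$ we therefore have
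\[
1-\varphi_{\mu^e_t}(re_1)=\EE\big[1-\cos\big(r\sqrt{y_1(t)}\big)\big]\leq\frac{r^2}2\big(1-F(t,K)\big)+\frac2K .
\]
On the other hand, $\int v_1^4\,d\sigma\leq3$ gives $1-\varphi_\sigma(re_1)\geq r^2/2-r^4/8$. Choosing $r^2=4/\sqrt K$, we find
\[
d(\mu^e_t,\sigma)\geq\tfrac12F(t,K)-K^{-1/2}.
\]
Take $K=t$ and apply \eqref{eq:BE}.
\end{proof}

\begin{proof}[Proof of the upper bound in \eqref{eq:goal}]
Let $\tau=4\ln t$. Lemma \ref{lem:even} gives $d(\mu^e_t,\sigma)\leq\min\{2,(n+1)e^{-t/2}\}$. This proves the bound if $n<t$, and also if $\tau>t/2$, since then $t$ is bounded by a numerical constant. So assume that $n\geq t$ and $\tau\leq t/2$.

Decompose $M_{t-\tau}y=b+s$ with $K=1$, and let $M$ be an independent copy of $M_\tau$. Then $\varphi_{\mu^e_t}(\xi)=\EE k(M(b+s))$. We replace the small fragments by Gaussian noise. With independent fair signs $\epsilon_i$ and standard Gaussians $Z_i$, put
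\[
v_i'=\epsilon_i\sqrt{b_i}+\sqrt{\bar s}\,Z_i .
\]
Let $\nu$ be the law of $v'$, which is even and admissible, and let $\mathcal N$ be the law of $Z$. We compare $\mu^e_t$ with $\nu_\tau$, then $\nu_\tau$ with $\mathcal N$, and finally $\mathcal N$ with $\sigma$.

\emph{Step 1.} Let $D=(v')^2-b-s$. Given $(b,s)$, the $D_i$ are independent, with means $\bar s-s_i$ and variances $4b_i\bar s+2\bar s^2$. These variances have average $4\bar b\bar s+2\bar s^2\leq2$. With Lemma \ref{lem:frag}, this gives
\[
\EE\bar D^2\leq\frac2n,\qquad\frac1n\EE|D|^2\leq3+4t .
\]
Let $\delta=D-\bar D\one$. Since $\sum_i(M\one)_i=n$, the Cauchy--Schwarz inequality and Proposition \ref{prop:chi} give
\[
\frac1n\EE\sum_i|(M\delta)_i|\leq\Big(\frac1n\EE\sum_i\frac{(M\delta)_i^2}{(M\one)_i}\Big)^{1/2}\leq\sqrt{6+8t}\;e^{-\tau/4}\leq\frac4{\sqrt t}.
\]
By \eqref{eq:lip} and exchangeability,
\[
d(\mu^e_t,\nu_\tau)\leq\frac1{2n}\EE\sum_i|(MD)_i|\leq\frac1{\sqrt{2n}}+\frac2{\sqrt t}.
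\]

\emph{Step 2.} The Kac evolution acts by a random rotation, and $\mathcal N$ is rotation invariant. Hence $\varphi_{\nu_\tau}(\xi)=\EE[\omega\,k(Mb)]$, where $\omega=e^{-\bar s|\xi|^2/2}\in(0,1]$. Since $\bar b+\bar s=1$,
\[
\varphi_{\nu_\tau}(\xi)-\varphi_{\mathcal N}(\xi)=\EE\big[\omega\big(1-e^{-\bar b|\xi|^2/2}\big)\big]-\EE\big[\omega\big(1-k(Mb)\big)\big].
\]
Both expectations lie between $0$ and $\frac12|\xi|^2\,\EE\bar b$; for the second, apply \eqref{eq:lip} with $w=0$. Therefore
\[
d(\nu_\tau,\mathcal N)\leq\tfrac12F(t-\tau,1).
\]

\emph{Step 3.} Applying \eqref{eq:lip} to $Z^2$ and $nZ^2/|Z|^2$ gives
\[
d(\mathcal N,\sigma)\leq\frac12\,\EE\Big|\frac{|Z|^2}n-1\Big|\leq\frac1{\sqrt{2n}}.
\]

As $n\geq t$, the three steps yield $d(\mu^e_t,\sigma)\leq\frac12F(t-\tau,1)+4/\sqrt t$. An application of \eqref{eq:BE} completes the proof of \eqref{eq:goal} and of Theorem \ref{Th:profile}.
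\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cutoff}]
Let $t=t_n$ be the time in the statement, and let $\Phi_n=\Phi\big((\ln n-\alpha t)/\sqrt{\beta t}\big)$. Then $\Phi_n\to\Phi(-x)$. On Kac's sphere $v_1^2\leq n$, so $\Psi(t)\leq\Phi_n$. Equality holds for the uniform measure on the points $\pm\sqrt n\,e_i$, which has $c_\mu=0$. Theorem \ref{Th:profile} then gives the limit for this measure, and hence the lower bound for $D_n$.

For a general admissible $\mu$ with $m_2\leq1$, conditioning on $|v|$ writes $\mu^e$ as a mixture of even admissible measures on spheres. The distance $d$ is jointly convex, and it is homogeneous of degree two under dilations. So \eqref{eq:goal} gives
\[
d(\mu^e_t,R_\mu)\leq\frac12\Phi_n+C\,\frac{\ln t}{\sqrt t}.
\]
By Lemma \ref{lem:signs}, $d(\mu_t,\mu^e_t)\leq3e^{-t/2}+ne^{-2t}$, which tends to zero because $\alpha<2$.
\end{proof}

\section{Conclusion}\label{sec:conc}

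Theorems \ref{Th:main} and \ref{Th:lower} identify the worst-case rate of equilibration in $d_2$ as the spectral gap, for every $n$. They also show that $e^{\lambda_1t}D_n(t)$ lies between two numerical multiples of $n$ for large $t$. Data with bounded $\kappa$, $m_2$ and $c_\mu$ equilibrate in time of order $1$, whereas the worst data of finite energy need time $\ln n/\alpha$.

Corollary \ref{cor:cutoff} also lengthens, in an asymptotic sense, the initial plateau found in \cite{T}. Let $\mu$ be uniform on the points $\pm\sqrt n\,e_i$. Then $d_2(\mu,\sigma)\leq2\pi^2$, because $\varphi_\mu$ and $\varphi_\sigma$ both take values in $[1-|\xi|^2/2,1]$. By monotonicity, for each $\varepsilon>0$ the ratio $d_2(\mu_t,\sigma)/d_2(\mu,\sigma)$ tends to $1$ uniformly for $t\leq(1-\varepsilon)\ln n/\alpha$.

Proposition \ref{prop:chi} applies to other distances as well. For an even admissible $\mu$ on Kac's sphere, give the same random signs to the square roots of $M_ty$, $M_t\one$ and $M_tg$. The inequality $(\sqrt x-\sqrt w)^2\leq(x-w)^2/w$ then gives, for the Euclidean Wasserstein distance,
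\[
\frac1nW_2(\mu_t,\sigma)^2\leq4m_4e^{-\lambda_1t}.
\]
This is twice the rate obtained from \cite{Hauray} by the Cauchy--Schwarz inequality.

Several questions remain. We have not optimized the numerical constants, and we do not claim that the rate $p\lambda_1$ under a moment of order $2+2p$ is sharp when $p<1$. The cancellation of the linear term uses permutation symmetry, and Lemma \ref{lem:hidden} uses the uniform law of the collision angle. Removing either assumption, or treating the momentum conserving model in three dimensions, would require further ideas.

\begin{thebibliography}{99}

\bibitem{CQS} P. Caputo, M. Quattropani and F. Sau, \emph{A universal cutoff phenomenon for mean-field exchange models}, arXiv:2506.12816.

\bibitem{CCL} E. A. Carlen, M. C. Carvalho and M. Loss, \emph{Determination of the spectral gap for Kac's master equation and related stochastic evolution}, Acta Math. 191 (2003), 1--54.

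\bibitem{CDSZ} S. Chatterjee, P. Diaconis, A. Sly and L. Zhang, \emph{A phase transition for repeated averages}, Ann. Probab. 50 (2022), 1--17.

\bibitem{Cortez} R. Cortez, \emph{Uniform propagation of chaos for Kac's 1D particle system}, arXiv:1606.06330.

\bibitem{DFG} A. De Masi, P. A. Ferrari and D. Gabrielli, \emph{Hidden temperature in the KMP model}, J. Stat. Phys. 191 (2024).

\bibitem{DGR} E. Dolera, E. Gabetta and E. Regazzini, \emph{Reaching the best possible rate of convergence to equilibrium for solutions of Kac's equation via central limit theorem}, Ann. Appl. Probab. 19 (2009), 186--209.

\bibitem{Einav} A. Einav, \emph{On Villani's conjecture concerning entropy production for the Kac master equation}, Kinet. Relat. Models 4 (2011), 479--497.

\bibitem{GTW} E. Gabetta, G. Toscani and B. Wennberg, \emph{Metrics for probability distributions and the trend to equilibrium for solutions of the Boltzmann equation}, J. Stat. Phys. 81 (1995), 901--934.

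\bibitem{GWX} F. Gao, S. Wang and X. Xia, \emph{Villani's conjecture for Kac's walk}, arXiv:2609.22675.

\bibitem{Hauray} M. Hauray, \emph{Uniform contractivity in Wasserstein metric for the original 1D Kac's model}, J. Stat. Phys. 162 (2016); arXiv:1512.01986.

\bibitem{JM} V. Jain and C. Mizgerd, \emph{Total variation cutoff for Kac's walk on the sphere}, arXiv:2607.13401.

\bibitem{Janvresse} E. Janvresse, \emph{Spectral gap for Kac's model of Boltzmann equation}, Ann. Probab. 29 (2001), 288--304.

\bibitem{Kac} M. Kac, \emph{Foundations of kinetic theory}, Proc. Third Berkeley Symp. Math. Statist. Probab., vol. III (1956), 171--197.

\bibitem{KQS} S. Kim, M. Quattropani and F. Sau, \emph{Spectral gap of the KMP and other stochastic exchange models on arbitrary graphs}, arXiv:2505.02400.

\bibitem{Maslen} D. K. Maslen, \emph{The eigenvalues of Kac's master equation}, Math. Z. 243 (2003), 291--331.

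\bibitem{PS} N. S. Pillai and A. Smith, \emph{Kac's walk on $n$-sphere mixes in $n\log n$ steps}, Ann. Appl. Probab. 27 (2017), 631--650.

\bibitem{T} H. Tossounian, \emph{Equilibration in the Kac model using the GTW metric $d_2$}, arXiv:1610.09601.

\bibitem{Villani} C. Villani, \emph{Cercignani's conjecture is sometimes true and always almost true}, Comm. Math. Phys. 234 (2003), 455--490.

\end{thebibliography}

\end{document}
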